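# A short proof of the K-theoretic Farrell–Jones conjecture for hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Bartels, Lück and Reich that hyperbolic groups satisfy the K-theoretic Farrell–Jones conjecture, in all degrees and with coefficients in any additive category. The proof consists of a count of subwords of geodesics, one filtration, and two Eilenberg swindles on the Rips complex. It uses no boundary, flow space, dimension theory or continuous control.

## 1. Introduction

Throughout, $K$ denotes non-connective algebraic K-theory.

**Theorem** (Bartels–Lück–Reich [BLR1]). *Let $G$ be a hyperbolic group and $\mathcal A$ a small additive category with right $G$-action. For every $n\in\mathbb Z$ the assembly map*
$$H_n^G(E_{\mathrm{VCyc}}G;\mathbf K_{\mathcal A})\longrightarrow K_n(\mathcal A*_G\mathrm{pt})$$
*is an isomorphism.*

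Taking for $\mathcal A$ the finitely generated free modules over a ring $R$ gives the conjecture for $K_*(RG)$.

### Previous proofs

The original proof follows the strategy of Farrell and Jones and has two halves.

The geometric half [BLR2] constructs wide equivariant covers of $G\times\overline X$, where $\overline X$ is the compactified Rips complex [BM]. It uses long thin covers of Mineyev's flow space [M]. Kasprowski and Rüping [KR], following a suggestion of Sauer, simplified these covers. Bartels [B1] replaced the flow space by a coarse one. His argument still uses the boundary, an induction on topological dimension, and a pull-back along the coarse flow.

The algebraic half [BLR1] identifies assembly with a forget-control map, constructs a controlled transfer over $\overline X$, and proves a stability theorem for sequences of controlled categories. Wegner [W] extended it to homotopy actions. Bunke, Kasprowski and Winges [BKW] recast it in coarse homotopy theory and extended it to localising invariants.

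The simplest complete proof I know combines [B1] with one of these algebraic arguments; see the survey [B2]. Recent work on motives and sheaves [E, AMN] offers new frameworks for the conjecture, but I know of no shorter complete proof from it.

### What is new

The theorem is not new, and we do not reprove the more general axiomatic results of [BLR1, BKW]. What is new is the proof, which replaces both halves. It has three steps.

1. **Geometry (§3).** We colour each pair $(x,y)\in G\times G$ by a coset of a cyclic subgroup, read off from the middle of a geodesic word. This gives a proper Lipschitz map from $G$ to a finite-dimensional cone. It replaces the boundary, the flow space and the covers.
2. **Reduction (§4).** We define categories $\mathcal O(T)$ of objects boundedly controlled over such cones. An extra degeneracy shows that the theorem follows if their K-theory vanishes. This replaces both the identification of the assembly map and the stability theorem.
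3. **Vanishing (§5).** One swindle shows that the identity of $K_*(\mathcal O(T))$ is multiplication by the chain complex of the whole Rips complex. A second shows that multiplication by each chain group is zero. No compactification, subdivision or singular chains are needed.

The only inputs are the standard facts in §2.

### Borrowed ideas

Counting lexicographically least geodesics by pinning them in two small balls is an idea of Naryshkin and Vaccaro [NV], who used it for Borel asymptotic dimension. Our markers are a form of Krieger's marker lemma [Kr], and the fact about periods is the easy case of the Fine–Wilf theorem. Proposition 2 is a variant of Ozawa's bi-exactness [BO, Ch. 15] with supports of bounded size.

Bounded control over cones is due to Pedersen and Weibel [PW]. Obstruction categories, induction over skeleta, and transfers by direct systems of complexes appear in [BR2, BLR1]. Viewing the transfer as an action of controlled representations is an idea of Bartels, developed in [BKW].

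## 2. Conventions and standard facts

### Hyperbolicity

Fix a totally ordered finite symmetric generating set $\Sigma$ of $G$. Let $e$ be the identity and $d(x,y)=|x^{-1}y|$ the word metric. Balls are closed. There is an integer $\delta\ge1$ with the following properties [BH, III.H.1].

**(H1)** For all $x,y,z,w\in G$,
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta .$$

**(H2)** In a geodesic quadrilateral in the Cayley graph, every vertex on one side is within $\delta$ of a vertex on another side.

### Labels

Put $S=\coprod_{H}G/H$, where $H$ runs over the virtually cyclic subgroups of $G$. It contains $G=G/\{e\}$. Let $V$ be the set of finitely supported functions $u\colon S\to[0,\infty)$, with the supremum norm and the action $(gu)(s)=u(g^{-1}s)$.

A family $(u_i)_{i\in I}$ in $V$ is **admissible** if

- the cardinalities $|\operatorname{supp}u_i|$ are bounded, and
- for each $b$, only finitely many $i$ satisfy $\|u_i\|\le b$.

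Such a family is countable. We suppress the usual cardinality bounds that make our categories small.

### K-theory

We use three general properties of the K-theory of additive categories.

**(K1)** $K$ preserves equivalences, finite products and filtered colimits.

**(K2) Karoubi filtrations** [CP]. Let $\mathcal B\subset\mathcal C$ be a full additive subcategory. Suppose each $X\in\mathcal C$ has nested decompositions $X=X_{\le\beta}\oplus X_{>\beta}$ for $\beta\in\mathbb N$, compatible with direct sums, with $X_{\le\beta}\in\mathcal B$. Suppose every morphism between $X$ and an object of $\mathcal B$, in either direction, factors through one of the summands $X_{\le\beta}$. Then there is a natural cofibre sequence
$$K(\mathcal B)\to K(\mathcal C)\to K(\mathcal C/\mathcal B).$$
Here $\mathcal C/\mathcal B$ is $\mathcal C$ modulo the morphisms that factor through $\mathcal B$.

**(K3) Additivity.** A $\mathcal B$-module is an additive functor $\mathcal B^{\mathrm{op}}\to\mathrm{Ab}$. Call a bounded complex of modules *perfect* if it is quasi-isomorphic to a bounded complex of representable modules. An additive functor $F$ from $\mathcal B$ to perfect complexes and chain maps induces an endomorphism $F_*$ of $K_*(\mathcal B)$, and:

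- the Yoneda embedding induces the identity;
- a natural quasi-isomorphism $F\to F'$ gives $F_*=F'_*$;
- a natural exact sequence $0\to F'\to F\to F''\to0$ gives $F_*=F'_*+F''_*$.

Indeed, $F$ extends by totalisation to an exact functor from bounded complexes in $\mathcal B$ to perfect complexes. Both categories have the K-theory of $\mathcal B$, and the additivity theorem applies. See [TT, 1.7.2, 1.9.8, 1.11.7], and [S] for the non-connective versions.

### Assembly

For a $G$-set $T$, we use the following model of the category $\mathcal A*_GT$ of [BR1]. Objects are finite families $(A_i,t_i)$ with $A_i\in\mathcal A$ and $t_i\in T$. A morphism to $(A'_j,t'_j)$ is a family
$$\varphi^g_{ji}\colon A_i\to g^*A'_j\qquad(g\in G)$$
with finitely many non-zero members, such that $\varphi^g_{ji}=0$ unless $t'_j=gt_i$. Composition is
$$(\psi\varphi)^g_{li}=\sum_j\ \sum_{g_2g_1=g}g_1^*(\psi^{g_2}_{lj})\circ\varphi^{g_1}_{ji}.\tag{1}$$
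By definition, $\mathbf K_{\mathcal A}$ is the restriction of $T\mapsto K(\mathcal A*_GT)$ to orbits.

Let $S^{\bullet+1}$ be the simplicial $G$-set $[n]\mapsto S^{n+1}$. For any functor $\Phi$ from $G$-sets to spectra, put
$$E(\Phi)=\operatorname{cofibre}\Big(\operatorname*{hocolim}_{\Delta^{\mathrm{op}}}\Phi(S^{\bullet+1})\to\Phi(\mathrm{pt})\Big).$$

The $H$-fixed set of $|S^{\bullet+1}|$ is contractible if $S^H\ne\emptyset$, and empty otherwise. So $|S^{\bullet+1}|$ is a model for $E_{\mathrm{VCyc}}G$. The spectrum defining $H^G_*(-;\mathbf K_{\mathcal A})$ in [DL] commutes with realisation. On a $G$-set $T$ it is the wedge of $\mathbf K_{\mathcal A}$ over the orbits, which is naturally equivalent to $K(\mathcal A*_GT)$ by (K1). So the Theorem says precisely that
$$E\big(K(\mathcal A*_G-)\big)\simeq0.\tag{2}$$

## 3. A proper Lipschitz map

Let $[x,y]$ be the geodesic edge path from $x$ to $y$ that spells the lexicographically least word. Then $g[x,y]=[gx,gy]$, and the subpath of $[x,y]$ from a vertex $p$ to a later vertex $q$ is $[p,q]$.

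### Markers

Fix an integer $r\ge1$, and let $w=s_1\cdots s_{2r}$ be a word in $\Sigma$. Call a prefix $s_1\cdots s_m$ with $1\le m\le r$ a *period* of $w$ if $s_{i+m}=s_i$ for $1\le i\le 2r-m$. Let $H_w\le G$ be the subgroup generated by the periods of $w$.

If $a$ and $b$ are periods, then $ab$ and $ba$ are prefixes of $w$ of the same length, so they are equal as words. The periods therefore generate an abelian, hence cyclic, subgroup of the free group on $\Sigma$. Thus **$H_w$ is cyclic**, possibly trivial.

Let $\gamma$ be an edge path of length $n$, and let $w_i$ be the word it spells from $\gamma(i)$ to $\gamma(i+2r)$. An integer $i\in[r,n-3r]$ is a **marker** if $w_i\le w_j$ lexicographically whenever $|j-i|\le r$. Its **colour** is the coset $\gamma(i)H_{w_i}\in S$. Put $D=r|\Sigma|^{2r}$.

**(M1)** *Markers $i<j\le i+r$ have the same colour.*

Indeed $w_i\le w_j\le w_i$, so the two words are equal. The prefix of length $j-i$ is then a period, and $\gamma(i)^{-1}\gamma(j)\in H_{w_i}$.

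**(M2)** *Every integer interval $[m,m+2D]\subset[r,n-3r]$ contains a marker.*

Start at $m+D$. While the current position is not a marker, move by at most $r$ to a position with a strictly smaller word. This stops after fewer than $|\Sigma|^{2r}$ moves.

### Colouring pairs

Give $G\times G$ the sum metric and the diagonal action. For $z=(x,y)$ write $\ell(z)=d(x,y)$. Define
$$c_r\colon G\times G\to S$$
by letting $c_r(x,y)$ be the colour of the first marker $i\ge\lfloor d(x,y)/2\rfloor$ of $[x,y]$. If there is no such marker, put $c_r(x,y)=x$. This is a $G$-map.

Let $N=2|B_\delta(e)|^2$. This number does not depend on $r$.

**Lemma 1.** *There is $L_r$ such that $c_r$ takes at most $N$ values on the ball $B_r(z)$ whenever $\ell(z)\ge L_r$.*

*Proof.* Put
$$a=r+\delta+1,\qquad b=a+r+\delta,\qquad L_r=2(b+3r+2D)+r.$$
Let $z=(x,y)$ with $\ell(z)\ge L_r$. Let $p,q$ be the vertices of $[x,y]$ with $d(x,p)=d(q,y)=a$.

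Consider $z'=(x',y')\in B_r(z)$, and put $n=\ell(z')$. Both $p$ and $q$ are more than $\delta$ away from $[x,x']$ and from $[y,y']$. By (H2), the path $[x',y']$ has vertices $p'\in B_\delta(p)$ and $q'\in B_\delta(q)$. There are at most $N/2$ possible pairs $(p',q')$. It suffices to show that each pair accounts for at most two values of $c_r(z')$.

We have $d(x',p')\le b$, $d(q',y')\le b$ and $n\ge2(b+3r+2D)$. So $p'$ precedes $q'$, and
$$\big[\lfloor n/2\rfloor,\ \lfloor n/2\rfloor+2D\big]\subset[b+r,\ n-b-3r].$$
On this stretch, $[x',y']$ and its subpath $[p',q']$ have the same markers with the same colours. By (M2) there is at least one. Hence $c_r(z')$ is the colour of the first marker of $[p',q']$ at or after the position
$$m=\lfloor n/2\rfloor-d(x',p')=\Big\lfloor\tfrac12\big(d(p',q')+d(q',y')-d(x',p')\big)\Big\rfloor .$$

Now fix $(p',q')$. The number $d(q',y')-d(x',p')$ differs from $d(q',y)-d(x,p')$ by at most $r$. So $m$ lies in an interval $J$ of length $r$ that is independent of $z'$. The marker in question either lies in $J$ or is the first marker of $[p',q']$ beyond $J$. By (M1), this leaves at most two colours. ∎

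**Proposition 2.** *There is a map $f\colon G\to V$ such that the family $(f(x))_{x\in G}$ is admissible and*
$$\|f(y)-gf(x)\|\le2\,d(y,gx)+2|g|\qquad\text{for all }g,x,y\in G.\tag{3}$$

*Proof.* For $r\ge1$ define $F_r\colon G\times G\to V$ by
$$F_r(z)(s)=\max\{0,\ r-d(z,c_r^{-1}(s))\}.$$
This map is equivariant and $1$-Lipschitz, and $\|F_r(z)\|=r$. The support of $F_r(z)$ lies in $c_r(B_r(z))$, so it has at most $N$ elements if $\ell(z)\ge L_r$. Put $F_0=0$ and $L_0=0$.

Choose integers $a_0<a_1<\cdots$ with $a_r\ge\max(L_r,L_{r+1})$ and $a_{r+1}-a_r\ge r+1$. Define a $G$-map $F\colon G\times G\to V$ by $F(z)=0$ for $\ell(z)\le a_0$, and
$$F(z)=(1-\tau)F_r(z)+\tau F_{r+1}(z)\quad\text{if }\ell(z)=(1-\tau)a_r+\tau a_{r+1},\ \ 0\le\tau\le1.$$
Then $|\operatorname{supp}F(z)|\le2N$ for all $z$, and $\|F(z)\|\ge r/2$ when $\ell(z)\ge a_r$.

If $d(z,z')=1$, the integers $\ell(z)$ and $\ell(z')$ differ by at most $1$. So both are at most $a_0$, or both lie in one interval $[a_r,a_{r+1}]$. In the latter case $\tau$ changes by at most $1/(r+1)$, while $\|F_{r+1}(z)-F_r(z)\|\le r+1$. Hence $F$ is $2$-Lipschitz.

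Put $f(x)=F(e,x)$. The family is admissible because balls in $G$ are finite. Inequality (3) holds because $gf(x)=F(g,gx)$. ∎

## 4. Reduction to a vanishing statement

This section does not use hyperbolicity.

For a $G$-set $T$, define an additive category $\mathcal O(T)$ as follows. An object is a family
$$X=(A_i,t_i,u_i)_{i\in I},\qquad A_i\in\mathcal A,\quad t_i\in T,\quad (u_i)_{i\in I}\text{ admissible in }V.$$
A morphism $X\to X'$ is a family $\varphi^g_{ji}\colon A_i\to g^*A'_j$ for which there is a *bound* $\alpha\geq 0$ such that
$$\varphi^g_{ji}\ne0\quad\Longrightarrow\quad t'_j=gt_i,\quad |g|\le\alpha,\quad\|u'_j-gu_i\|\le\alpha.$$
By admissibility, these matrices have finitely many non-zero entries in each row and column. So (1) defines a composition. Direct sum is disjoint union of families. A $G$-map $T\to T'$ induces a functor by changing the $t_i$.

**Proposition 3.** *If $K(\mathcal O(T))\simeq0$ for every $G$-set $T$, then the Theorem holds.*

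*Proof.* **Step 1: a filtration.** For $u\in V$, list its values with multiplicity as $u^{(1)}\ge u^{(2)}\ge\cdots$, padding with zeros. Each function $u\mapsto u^{(k)}$ is $G$-invariant and $1$-Lipschitz.

Let $\mathcal O_k(T)$ be the full subcategory of objects with $\sup_iu_i^{(k+1)}<\infty$. Since supports in an admissible family have bounded size,
$$\mathcal O(T)=\bigcup_{k\ge0}\mathcal O_k(T).$$
The objects of $\mathcal O_0(T)$ are the finite families. Forgetting the $u_i$ is therefore a natural equivalence $\mathcal O_0(T)\to\mathcal A*_GT$.

Fix $k\ge1$. Split $X\in\mathcal O_k(T)$ as $X_{\le\beta}\oplus X_{>\beta}$ according to the value of $u_i^{(k)}$. A morphism with bound $\alpha$ changes this value by at most $\alpha$, so (K2) applies to $\mathcal O_{k-1}(T)\subset\mathcal O_k(T)$. Write $\mathcal Q_k(T)$ for the quotient. Two morphisms $X\to X'$ become equal in it exactly when they agree on some $X_{>\beta}$.

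**Step 2: the projection $\mathcal Q_k(S\times T)\to\mathcal Q_k(T)$ has a section, natural in $T$.** The stabiliser of a non-empty finite subset of $S$ has a finite-index subgroup fixing a point of $S$, so it is virtually cyclic. Working orbit by orbit, we can therefore choose a $G$-map
$$\theta\colon\{\text{non-empty finite subsets of }S\}\to S.$$
If $u^{(k)}>0$, put $\operatorname{top}(u)=\{s:u(s)\ge u^{(k)}\}$. Otherwise put $\operatorname{top}(u)=\{e\}$. Define
$$\eta X=\big(A_i,\ (\theta(\operatorname{top}u_i),t_i),\ u_i\big)_{i\in I}.$$

Let $\varphi\colon X\to X'$ in $\mathcal O_k(T)$ have bound $\alpha$. Choose $b\geq0$ with $u_i^{(k+1)}\le b$ for all $i$, and let $\beta\ge b+2\alpha$. Suppose $u_i^{(k)}>\beta$ and $\varphi^g_{ji}\ne0$. Then $\operatorname{top}(u_i)$ has exactly $k$ elements. The function $u'_j$ is greater than $b+\alpha$ on $g\operatorname{top}(u_i)$ and at most $b+\alpha$ elsewhere. Hence
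$$\operatorname{top}(u'_j)=g\operatorname{top}(u_i).$$
So, after we replace it by zero on $X_{\le\beta}$, the matrix $\varphi$ is a morphism $\eta X\to\eta X'$.

Thus every morphism $X\to X'$ of $\mathcal Q_k(T)$ lifts to a morphism $\eta X\to\eta X'$ of $\mathcal Q_k(S\times T)$. The lift is unique by the last sentence of Step 1. Hence $\eta$ is an additive functor, natural in $T$, and a section of the projection.

**Step 3: conclusion.** Put $\Phi=K\mathcal Q_k$. The augmented simplicial $G$-set $S\times S^{\bullet+1}\to S$ has the extra degeneracy
$$(s;s_0,\dots,s_n)\mapsto(s;s,s_0,\dots,s_n).$$
Every functor preserves extra degeneracies, so $E(\Phi(S\times-))\simeq0$. By Step 2, $\Phi$ is a retract of $\Phi(S\times-)$. Hence $E(K\mathcal Q_k)\simeq0$ for all $k\ge1$.

The construction $E$ preserves cofibre sequences and filtered homotopy colimits. By (K2) and (K1),
$$E(K\mathcal O_0)\simeq E(K\mathcal O_1)\simeq\cdots\simeq E(K\mathcal O).$$
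The last term vanishes by hypothesis. This proves (2). ∎

## 5. Two swindles

Fix a $G$-set $T$ and write $\mathcal O=\mathcal O(T)$. We show that the identity of $K_*(\mathcal O)$ is zero.

### Towers act on K-theory

A *labelled group* is a free abelian group $M$ with a basis $B$ and an admissible family $(\lambda_b)_{b\in B}$ in $V$. For $g\in G$, a homomorphism $h\colon M\to M'$ is **$g$-bounded** if
$$\sup\{\|\lambda'_{b'}-g\lambda_b\|:h_{b'b}\ne0\}<\infty.$$
Let $\mathcal M$ be the additive category of labelled groups and $e$-bounded homomorphisms.

For $X\in\mathcal O$ and $M\in\mathcal M$, put
$$X\otimes M=(A_i,\ t_i,\ u_i+\lambda_b)_{(i,b)\in I\times B}.$$
This is an object of $\mathcal O$, because $\|u+\lambda\|\ge\max(\|u\|,\|\lambda\|)$ for non-negative functions.

Every morphism $\varphi$ of $\mathcal O$ is the finite sum of its components $\varphi^g$. If $h$ is $g$-bounded, the entries $h_{b'b}\varphi^g_{ji}$ define a morphism $\varphi^g\otimes h$ of $\mathcal O$. This operation is biadditive and respects composition.

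A **tower** $C$ is a sequence $C^0,C^1,\dots$ of chain complexes in $\mathcal M$, concentrated in a common finite range of degrees, together with $g$-bounded chain maps
$$g_{lk}\colon C^k\to C^l\qquad(g\in G,\ \ l\ge k+|g|).$$
We require that

- $e_{kk}=\mathrm{id}$ and $g'_{ml}\,g_{lk}=(g'g)_{mk}$, and
- each $e_{k+1,k}$ is a chain homotopy equivalence in $\mathcal M$.

A map of towers is a sequence of chain maps in $\mathcal M$ commuting with all $g_{lk}$. A single complex with a $G$-action in which each $g$ acts $g$-boundedly gives a *constant* tower.

For a tower $C$ and an object $X\in\mathcal O$, consider the complex of $\mathcal O$-modules
$$F_C(X)=\operatorname*{colim}_k\ \mathcal O(-,X\otimes C^k),$$
with the colimit taken along the maps $\mathrm{id}\otimes e_{lk}$. These are homotopy equivalences, so $F_C(X)$ is quasi-isomorphic to $\mathcal O(-,X\otimes C^0)$. Hence it is perfect.

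Let a morphism $\varphi$ act on the $k$-th term by $\sum_g\varphi^g\otimes g_{lk}$, for any sufficiently large $l$. The first tower axiom shows that this is well defined on the colimit and makes $F_C$ an additive functor. By (K3) we obtain
$$[C]:=(F_C)_*\in\operatorname{End}(K_*(\mathcal O)).$$
Since filtered colimits of modules are exact, (K3) gives three rules.

**(T1)** The constant tower $\mathbb Z$, with trivial action and label $0$, has $[\mathbb Z]=\mathrm{id}$.

**(T2)** If a map of towers $C\to C'$ is a homotopy equivalence in $\mathcal M$ for each $k$, then $[C]=[C']$.

**(T3)** If a sequence of towers $0\to C'\to C\to C''\to0$ is split exact in $\mathcal M$ for each $k$ and in each degree, then $[C]=[C']+[C'']$.

The homotopy inverses in (T2) and the splittings in (T3) need not commute with the $g_{lk}$.

### The Rips complex

Let $P$ be the simplicial complex whose simplices are the non-empty subsets of $G$ of diameter at most $2\delta$. It is locally finite and finite-dimensional. Let $P_k$ be the full subcomplex on $B_k(e)$, so that $gP_k\subset P_{k+|g|}$. Write $C(-)$ for oriented simplicial chains.

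The next lemma is Rips's contractibility argument.

**Lemma 4.** *The complex $C(P_{k+1},P_k)$ has a chain contraction that sends each simplex $\sigma$ to a combination of simplices in the $\delta$-neighbourhood of $\sigma$.*

*Proof.* Define $\pi\colon B_{k+1}(e)\to B_k(e)$ as follows. If $|x|\le k$, put $\pi x=x$. If $|x|=k+1$, let $\pi x$ be the vertex of $[e,x]$ at distance $\min(\delta,|x|)$ from $x$.

We claim that $d(x,y)\le2\delta$ implies $d(\pi x,y)\le2\delta$ for $x,y\in B_{k+1}(e)$. This is clear if $\pi x=x$ or if $k+1\le\delta$. Otherwise $|y|\le|x|$ and $|\pi x|=|x|-\delta$, so (H1) gives
$$d(\pi x,y)+|x|\le\max\{\delta+|y|,\ |x|-\delta+d(x,y)\}+\delta\le|x|+2\delta.$$
This proves the claim. Applying it again to $(y,\pi x)$ gives $d(\pi y,\pi x)\le2\delta$.

Hence $\sigma\cup\pi\sigma$ is a simplex for each simplex $\sigma$ of $P_{k+1}$. Order the vertices. The prism operator
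$$h[x_0,\dots,x_q]=\sum_i(-1)^i[\pi x_0,\dots,\pi x_i,x_i,\dots,x_q]$$
satisfies $\partial h+h\partial=\mathrm{id}-\pi_*$. It vanishes on $C(P_k)$, where each term has a repeated vertex. Since $\pi_*$ lands in $C(P_k)$, the operator $h$ contracts the quotient. ∎

For each simplex $\sigma$, choose an orientation and a vertex $x_\sigma\in\sigma$. Give $\sigma$ the label
$$\lambda_\sigma=f(x_\sigma),$$
with $f$ from Proposition 2. These labels are admissible because $P$ is locally finite. Inequality (3) shows that

- the differential of $C(P)$ is $e$-bounded;
- translation by $g$ is $g$-bounded;
- the contractions of Lemma 4 are $e$-bounded, with a bound independent of $k$.

In any additive category, a degreewise split injection with contractible cokernel is a homotopy equivalence. So is a degreewise split surjection with contractible kernel. Translation therefore makes
$$C(P_\bullet)=(C(P_k))_k\qquad\text{and}\qquad C(P,P_\bullet)=(C(P,P_k))_k$$
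into towers, and $C(P)$ into a constant tower.

**Proposition 5.** $K_*(\mathcal O)=0$.

*Proof.* Since $P_0$ is a point, the augmentation $C(P_\bullet)\to\mathbb Z$ satisfies the hypothesis of (T2). So $[C(P_\bullet)]=\mathrm{id}$ by (T1). Applying (T3) to
$$0\to C(P_\bullet)\to C(P)\to C(P,P_\bullet)\to0$$
gives
$$\mathrm{id}=[C(P)]-[C(P,P_\bullet)].\tag{4}$$
We show that both terms on the right vanish.

**First swindle.** Put
$$Q^k=\bigoplus_{n\ge0}C(P,P_{k+n}),$$
and give every copy of $\sigma$ the label $\lambda_\sigma$. Each simplex occurs in only finitely many summands, so these labels are admissible. Let $g_{lk}$ be the direct sum of the translation maps $C(P,P_{k+n})\to C(P,P_{l+n})$. It is $g$-bounded.

The map $e_{k+1,k}$ is a degreewise split surjection with kernel
$$\bigoplus_{n\ge0}C(P_{k+n+1},P_{k+n}).$$
This kernel is contractible in $\mathcal M$, because the contractions of Lemma 4 have a common bound. So $Q$ is a tower.

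Let $Q^+=(Q^{k+1})_k$ be the shifted tower. The maps $e_{k+1,k}$ form a map of towers $Q\to Q^+$, so $[Q]=[Q^+]$ by (T2). Splitting off the summand $n=0$ gives an isomorphism of towers
$$Q\cong C(P,P_\bullet)\oplus Q^+.$$
By (T3), $[C(P,P_\bullet)]=0$.

**Second swindle.** Regard the chain group $C_q(P)$ as a constant tower concentrated in degree $q$. Filtering $C(P)$ by skeleta and using (T3) gives the finite sum
$$[C(P)]=\sum_q[C_q(P)].$$

A simplex $\sigma$ is a finite subset of $G\subset S$, so its indicator function $\mathbf 1_\sigma$ lies in $V$. Put
$$W=\bigoplus_{n\ge0}C_q(P),$$
and give the $n$-th copy of $\sigma$ the label $\lambda_\sigma+n\mathbf 1_\sigma$. This label has support of size at most $2N+q+1$ and norm at least $\max(\|\lambda_\sigma\|,n)$. So the labels are admissible. Since $g\mathbf 1_\sigma=\mathbf 1_{g\sigma}$, each $g$ acts $g$-boundedly, and $W$ is a constant tower.

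The shift $n\mapsto n+1$ is equivariant and moves labels by distance $1$. It gives an isomorphism of towers $C_q(P)\oplus W\cong W$. By (T3), $[C_q(P)]=0$ for every $q$, so $[C(P)]=0$.

By (4), the identity of $K_*(\mathcal O)$ is zero. ∎

Since $T$ was arbitrary, Propositions 3 and 5 prove the Theorem. ∎
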